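\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\iddbar}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\dvol}{\,d\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Extension with the $1$-lc-measure and plt extension]
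{Extension with the $1$-lc-measure and the plt extension theorem
without limit metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32J25 (primary), 32Q15, 14E30 (secondary)}

\begin{abstract}
Short proofs are given of the two main theorems of Chan and Choi: the
$L^2$ extension theorem with the $1$-lc-measure, and the plt extension
theorem of Demailly--Hacon--P\u aun without the assumption
$\supp D\subset\supp(S+B)$. The latter is proved as follows. By a
theorem of Hacon and McKernan, high powers of the given section extend
with a simple pole along a fixed ample divisor. An extremal extension
of each power provides a weight with which the section itself extends,
again with a simple pole. These extensions lie in one
finite-dimensional space, and their limit has no pole.
\end{abstract}

\maketitle

\section{Introduction}

Chan and Choi prove two extension theorems in \cite{CC}. One is of
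Ohsawa--Takegoshi type, with an estimate in terms of their
$1$-lc-measure. The other is the theorem of Demailly, Hacon and P\u aun
\cite{DHP} on \emph{purely log-terminal (plt)} pairs, with one
hypothesis removed. This note reproves both, with no hypothesis added
(Theorems \ref{thm:lc} and \ref{thm:plt}).

The main simplification concerns the plt extension. The proofs in
\cite{DHP} and \cite{CC} construct a limit metric on $K_X+S+B$, bound it
from below along $S$, and then need an $L^2$ extension theorem that
applies to this possibly transcendental metric. Here the limit is taken
among \emph{sections in a fixed finite-dimensional space}, and every
metric that occurs is given by an explicit formula. Bergman kernel
potentials, metrics with minimal singularities and the
H\"ormander--Tian uniform integrability theorem are not used. The
extension theorem for sequences of potentials \cite[Thm.~3.4.1]{CC} is
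not needed either, and it is not reproved.

\subsection{Background}

The $L^2$ extension theorem goes back to \cite{OT}. The formulation with
multiplier ideals on K\"ahler manifolds, and the device of solving
$\dbar$ up to a small error, are taken from Demailly \cite{D16}. The
auxiliary functions and the truncation in Section \ref{sec:L2} come from
the work of Guan and Zhou \cite{GZ} on optimal constants (see also
\cite{Bl}). Theorem \ref{thm:L2} is a variant of known results of this
kind \cite{ZZ,GMY}, and no novelty is claimed for its method. It is
proved in full, in a form that serves both main theorems. A very short
proof of the sharp theorem for hyperplane sections of domains in
$\mathbb C^n$ has been given by Chen \cite{Ch}.

Two ideas in Section \ref{sec:plt} are due to \cite{DHP}: starting from
extensions with an ample twist, and using the divisor $D$ in place of
strict positivity. Taking an $L^{2/m}$-extremal section as its own
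weight is an idea of Berndtsson and P\u aun (see \cite{BP}), also used
in \cite{CC}. It is central to the recent dlt-type extension theorem of
Cao and P\u aun \cite{CP}, which builds on \cite{OA}; see \cite{K} for
K\"ahler dlt pairs. Those extension theorems concern nef log canonical
divisors and sufficiently divisible degrees, and go through the
vanishing of the Lelong numbers of a minimal metric. Theorem
\ref{thm:plt} assumes neither nefness nor high divisibility. The steps
that appear to be new are the choice of the functional \eqref{eq:I} and
the removal of the pole in Proposition \ref{prop:pole}.

\subsection{Notation}

A potential $\Phi$ on a line bundle $M$ is the collection of local
weights of a metric $e^{-\Phi}$, and $\I(\Phi)$ is its multiplier ideal
sheaf. For an $M$-valued $(n,0)$- or $(n,1)$-form $v$ on a K\"ahler
$n$-fold $(X,\omega)$, the measure $|v|^2_\omega e^{-\Phi}\omega^n/n!$
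is written $|v|^2e^{-\Phi}$. For $(n,0)$-forms it does not depend on
$\omega$. A $\Q$-divisor $E$ has the potential $\phi_E=\log|s_E|^2$
given by its local equations, and $dd^c:=\frac{i}{2\pi}\partial\dbar$,
so that $dd^c\phi_E=[E]$. A quasi-psh function $\vphi$ is
\emph{$\alpha$-psh} if $\alpha+dd^c\vphi\ge0$. If
$\vphi_1,\dots,\vphi_k$ are $\alpha$-psh, then so is
$\log\sum e^{\vphi_j}$.

\subsection{Basic setup}\label{sec:setup}

Let $(X,\omega)$ be a compact K\"ahler manifold, $\Phi$ a psh potential
on a line bundle $M$, and $\psi$ a function on $X$ with $\sup\psi<0$. A
section
\[
  f\in H^0\bigl(X,K_X\otimes M\otimes\holo_X/\I(\Phi)\bigr)
\]
is given by holomorphic sections $f_\gamma$ of $K_X\otimes M$ on the
members of a finite open cover $\{V_\gamma\}$, with differences in
$\I(\Phi)$. An \emph{extension} of $f$ is a section
$F\in H^0(X,K_X\otimes M)$ such that every $F-f_\gamma$ lies in
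$\I(\Phi)$. Take a partition of unity $\{\chi_\gamma\}$ and set
$\wt f:=\sum\chi_\gamma f_\gamma$. Then $\wt f-f_\gamma$ and
$\dbar\wt f$ are locally $L^2$ for the weight $e^{-\Phi}$.

\begin{definition}
The \emph{$1$-lc-norm} of $f$ is given by
\[
  \|f\|^2:=\liminf_{\eps\to0^+}\;\eps\int_X
  \frac{|\wt f|^2e^{-\Phi}}{|\psi|^{1+\eps}} .
\]
\end{definition}

By Minkowski's inequality, this number does not change when a section in
$L^2(e^{-\Phi})$ is added to $\wt f$. For $\Phi=\vphi_L+m_1\psi$ it is
therefore the total mass of the $1$-lc-measure of $f$ defined in
\cite[Def.~1.4.3]{CC}.

\subsection{The extension theorem with the $1$-lc-measure}

\begin{thm}[{\cite[Thm.~1.4.5]{CC}}]\label{thm:lc}
Let $\vphi_L$ be a potential on a line bundle $L$ over the compact
K\"ahler manifold $X$, and let $\psi$ be a function on $X$. Assume that
both are locally differences of quasi-psh functions with neat analytic
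singularities. Let $0\le m_0<m_1$ and $\delta,\ell>0$ be such that
\begin{enumerate}
\item $\iddbar\vphi_L+(m_1+\beta)\,\iddbar\psi\ge0$ for all
$\beta\in[0,\delta]$;
\item $\psi<-\dfrac e\ell$ and
$\dfrac1{|\psi|}+\dfrac2{|\psi|\log|\ell\psi/e|}\le\delta$.
\end{enumerate}
Put $\Phi:=\vphi_L+m_1\psi$. Then every section $f$ of
$K_X\otimes L\otimes\I(\vphi_L+m_0\psi)/\I(\Phi)$ with $\|f\|<\infty$
has an extension $F\in H^0(X,K_X\otimes L\otimes\I(\vphi_L+m_0\psi))$
such that
\[
  \int_X\frac{|F|^2e^{-\vphi_L-m_1\psi}}{|\psi|\,(\log|\ell\psi|)^2}
  \le\|f\|^2 .
\]
\end{thm}

This is slightly stronger than the statement in \cite{CC}, whose
denominator is $|\psi|((\log|\ell\psi|)^2+1)$. The assumptions made
there on jumping numbers and reducedness are not required. The proof
uses neither the local computation of lc-measures nor strong openness.

\subsection{The plt extension theorem}\label{sec:intro-plt}

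Let $T$ be a smooth prime divisor on a projective manifold and $G$ a
$\Q$-divisor. If $T$ is not in the stable base locus $\mathbf B(G)$, let
$\Fix_T(G)$ be the coefficientwise infimum of the divisors $G'|_T$,
where $0\le G'\sim_\Q G$ and $T\not\subset\supp G'$. If $T$ is not in
the diminished base locus $\mathbf B_-(G)$, set
\[
  N_\sigma(\|G\|_T):=\lim_{\eps\to0^+}\Fix_T(G+\eps A_0)
  =\sup_{A}\,\Fix_T(G+A),
\]
where $A_0$ is ample and $A$ runs over all ample $\Q$-divisors (see
\cite[\S2.1]{DHP}). For a disjoint union of prime divisors, this is
defined component by component.

Let $(X,S+B)$ be a projective log-smooth plt pair with
$S=\lfloor S+B\rfloor$ and $B$ a $\Q$-divisor, and write
$L:=K_X+S+B$ from now on. Assume that no component of $S$ lies in
$\mathbf B_-(L)$. Take a log-resolution $\pi\colon\wt X\to X$ and write
\[
  \wt L:=K_{\wt X}+\wt S+\wt B=\pi^*L+\wt E ,
\]
where $\wt S$ is the strict transform of $S$, and $\wt B,\wt E\ge0$ have
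no common component. One can, and does, choose $\pi$ so that the
components of $\wt B$ are disjoint (cf.~\cite[Prop.~2.36]{KM}). The
\emph{extension obstruction divisor} is
$\Xi:=N_\sigma(\|\wt L\|_{\wt S})\wedge\wt B|_{\wt S}$, where $\wedge$
is the coefficientwise minimum.

\begin{thm}[{\cite[Thm.~1.6.1]{CC}}]\label{thm:plt}
In this situation, suppose that $L$ is numerically equivalent to an
effective $\Q$-divisor $D$ with $S\subset\supp D$. Let $\mu\ge2$ be an
integer such that $\mu L$ is integral. Then every $u\in H^0(S,\mu L|_S)$
satisfying
\begin{equation}\label{eq:Xi}
  \divi(\pi^*u)+\mu\wt E|_{\wt S}\ge\mu\,\Xi
\end{equation}
extends to a section of $\mu L$ on $X$. In particular, if $L$ is nef,
then $H^0(X,\mu L)\to H^0(S,\mu L|_S)$ is surjective.
\end{thm}

Condition \eqref{eq:Xi} says that $u$ belongs to the extension
obstruction ideal of \cite{CC} (see Remark \ref{rem:pi}). The support of
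$D$ need not have normal crossings.

Apart from standard facts, two results are quoted without proof. They
are the twisted $L^2$ estimate for $\dbar$ (Lemma \ref{lem:dbar}) and
the Hacon--McKernan theorem for boundaries with an ample part (Theorem
\ref{thm:HM}). The latter plays the same role as in \cite{DHP} and
\cite{CC}: it supplies extensions with an ample twist, and the problem
is to remove the twist.

\section{Extension with estimates in the $1$-lc-norm}\label{sec:L2}

\subsection{Setup for the extension theorem}

Keep the notation of Section \ref{sec:setup}. Let $Z\subset X$ be a
nowhere dense analytic subset and set $X^\circ:=X\setminus Z$. This
manifold has a complete K\"ahler metric \cite[Th\'eor\`eme 1.5]{D82}.

\begin{thm}\label{thm:L2}
Let $t_0,\delta>0$. Assume that $\Phi$ is smooth on $X^\circ$, that
$\psi\colon X\to[-\infty,-t_0]$ is continuous, finite on $X^\circ$ and
smooth wherever it is finite, and that
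\[
  \iddbar(\Phi+\beta\psi)\ge0\quad\text{on $X^\circ$ for all }
  \beta\in[0,\delta].
\]
Let $c$ be a smooth, positive, non-increasing function on
$[t_0,\infty)$, and let $C$ be a real number with
$C>c(t_0)/\delta+\int_{t_0}^\infty c$. Then every $f$ with
$\|f\|<\infty$ has an extension $F$ such that
\[
  \int_Xc(|\psi|)\,|F|^2e^{-\Phi}\le C\,\|f\|^2 .
\]
\end{thm}

\subsection{The twisted estimate}

\begin{lemma}[{\cite[Prop.~3.12]{D16}}]\label{lem:dbar}
Let $(Y,\omega)$ be a K\"ahler manifold that admits some complete
K\"ahler metric, and let $h$ be a smooth metric on a line bundle over
$Y$. Let $\eta,\lambda>0$ be bounded smooth functions such that
\[
  R:=\eta\,i\Theta_h-\iddbar\eta
  -\lambda^{-1}i\partial\eta\wedge\dbar\eta\ge0,
\]
and put $\mathcal R:=[R,\Lambda_\omega]$. For every $\dbar$-closed $L^2$
form $v$ of type $(n,1)$ with values in the bundle and every $\kappa>0$,
there are forms $u$ and $w$ with $\dbar u+w=v$ and
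\[
  \int_Y\frac{|u|_h^2}{\eta+\lambda}+\frac1\kappa\int_Y|w|_h^2
  \le\int_Y\bigl\langle(\mathcal R+\kappa)^{-1}v,v\bigr\rangle_h .
\]
\end{lemma}

Following \cite{GZ}, define functions of $t\ge t_0$ by
\[
  a(t):=C-\int_t^\infty c,\qquad
  g(t):=\frac{a(t_0)}\delta+\int_{t_0}^ta,\qquad
  \eta:=\frac ga,\qquad \lambda:=\frac{\eta'a}c .
\]
Then $c(t_0)/\delta<a(t_0)\le a\le C$. The function $a^2\eta'=a^2-gc$ is
positive at $t_0$, and its derivative $ac-gc'$ is positive. Hence
$\eta'>0$, so that $\lambda>0$ and $\eta\ge\eta(t_0)=1/\delta$. From
$(\eta a)'=a$ one gets
\begin{equation}\label{eq:ode}
  \eta'+\eta\,\frac ca=1\qquad\text{and}\qquad\eta+\lambda=\frac ac .
\end{equation}
Let $\tau\ge t_0$ be a smooth function on $X^\circ$. For the metric
$h=a(\tau)e^{-\Phi}$ and the functions $\eta(\tau)$, $\lambda(\tau)$,
the form in Lemma \ref{lem:dbar} is
\begin{equation}\label{eq:R}
\begin{aligned}
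  R&=\eta\,\iddbar\Phi-\Bigl(\eta'+\eta\frac ca\Bigr)\iddbar\tau
  -\Bigl(\eta''+\eta\Bigl(\frac ca\Bigr)'+\eta'\frac ca\Bigr)
  i\partial\tau\wedge\dbar\tau\\
  &=\eta\,\iddbar\Phi-\iddbar\tau,
\end{aligned}
\end{equation}
by the first identity in \eqref{eq:ode} and its derivative.

\subsection{Proof of the extension theorem}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
\emph{Step 1: cut-off functions.} Fix a smooth function $b\ge0$ with
support in $[0,1]$ and integral $1$. For $T\ge t_0+1$ put
\[
  b_T(t):=b(T-t),\qquad\theta_T(t):=\int_{-\infty}^tb_T,\qquad
  \tau_T(t):=t_0+\int_{t_0}^t(1-\theta_T).
\]
These are regarded as functions on $X$ by setting $t=|\psi|$. Note that
$\theta_T=0$ where $|\psi|\le T-1$, that $\theta_T=1$ where
$|\psi|\ge T$, and that $t_0\le\tau_T\le\min(|\psi|,T)$. Set
\[
  J(T):=\int_Xb_T\,|\wt f|^2e^{-\Phi},\qquad
  K(T):=\int_X|\theta_T\,\dbar\wt f|^2e^{-\Phi}.
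\]
By dominated convergence, $K(T)\to0$ as $T\to\infty$. Since
$\|f\|<\infty$, the section $\wt f$ is in $L^2(e^{-\Phi})$ on every set
$\{|\psi|\le T\}$. As $b_T(t)\ne0$ forces $T\ge t$, Fubini's theorem
gives, for $T_0\ge t_0+1$ and $\eps>0$,
\[
  T_0^{-\eps}\inf_{T\ge T_0}J(T)
  \le\int_{T_0}^\infty\frac{\eps\,J(T)}{T^{1+\eps}}\,dT
  \le\eps\int_X\frac{|\wt f|^2e^{-\Phi}}{|\psi|^{1+\eps}} .
\]
Hence $\liminf_{T\to\infty}J(T)\le\|f\|^2$. From now on $T$ runs through
a sequence tending to $\infty$ along which $J(T)\le\|f\|^2+o(1)$.

\emph{Step 2: the $\dbar$-equation.} Take $\tau=\tau_T$ in \eqref{eq:R}.
Since $0\le(1-\theta_T)/\eta\le\delta$, one has on $X^\circ$
\[
  R=\eta\,\iddbar\Phi+(1-\theta_T)\,\iddbar\psi
  +b_T\,i\partial\psi\wedge\dbar\psi
  \ge b_T\,i\partial\psi\wedge\dbar\psi .
\]
The form
\[
  v:=\dbar(\theta_T\wt f)
  =-b_T\,\dbar\psi\wedge\wt f+\theta_T\,\dbar\wt f
\]
is smooth on $X$. It lies in $L^2(e^{-\Phi})$, because $d\psi$ is
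bounded on the compact set $\{T-1\le|\psi|\le T\}$. For every
$(n,1)$-form $\zeta$ one has pointwise
$|\langle v,\zeta\rangle|\le
b_T^{1/2}|\wt f|\,\langle\mathcal R\zeta,\zeta\rangle^{1/2}
+|\theta_T\dbar\wt f|\,|\zeta|$. The Cauchy--Schwarz inequality then
gives
\[
  \langle(\mathcal R+\kappa)^{-1}v,v\rangle
  \le b_T|\wt f|^2+\kappa^{-1}|\theta_T\,\dbar\wt f|^2 .
\]
Apply Lemma \ref{lem:dbar} on $X^\circ$ with $\kappa:=K(T)^{1/2}+1/T$.
In view of \eqref{eq:ode}, it yields $u_T$ and $w_T$ with
$\dbar u_T+w_T=v$ and
\begin{equation}\label{eq:est}
\begin{aligned}
  \int_Xc(\tau_T)|u_T|^2e^{-\Phi}
  +\frac{a(t_0)}\kappa\int_X|w_T|^2e^{-\Phi}
  &\le C\Bigl(J(T)+\frac{K(T)}\kappa\Bigr)\\
  &\le C\|f\|^2+o(1).
\end{aligned}
\end{equation}
In particular $w_T\to0$ in $L^2(e^{-\Phi})$. Since $c(\tau_T)\ge c(T)$,
each $u_T$ is in $L^2(e^{-\Phi})$ too. As $\Phi$ is locally bounded
above, $u_T$ and $w_T$ are locally $L^2$ on $X$. The equation
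$\dbar u_T+w_T=v$ therefore holds on all of $X$
\cite[Lemme 6.9]{D82}.

\emph{Step 3: the limit.} Since $c(\tau_T)\ge c(|\psi|)$, a subsequence
of $(-u_T)$ converges weakly in $L^2(c(|\psi|)e^{-\Phi})$. By
\eqref{eq:est}, the limit $F$ satisfies the required estimate.

Let $V\Subset V_\gamma$ be a small coordinate ball. H\"ormander's
theorem gives solutions of $\dbar y_T=w_T$ on $V$ with $y_T\to0$ in
$L^2(V,e^{-\Phi})$. Then $G_T:=\theta_T\wt f-u_T-y_T$ is holomorphic on
$V$. Moreover
\[
  G_T-f_\gamma=(\theta_T-1)\wt f+(\wt f-f_\gamma)-u_T-y_T
\]
lies in $\I(\Phi)$, because all four terms are in $L^2(V,e^{-\Phi})$.

On a compact subset of $V\setminus Z$ one has $\theta_T=0$ for large
$T$, so $G_T\to F$ weakly in $L^2$ there. The holomorphic sections $G_T$
thus converge locally uniformly on $V\setminus Z$, and hence on $V$ by
the maximum principle. So $F$ is holomorphic. Sections of the coherent
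ideal $\I(\Phi)$ are closed under locally uniform convergence, so
$F-f_\gamma$ lies in $\I(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
By (1), $\Phi$ agrees almost everywhere with a psh potential. Pull
everything back to a log-resolution of $(X,\vphi_L,\psi)$, treating
sections of $K_X\otimes L$ as $(n,0)$-forms. This changes none of the
integrals, so an extension found on the resolution descends to an
extension on $X$ with the same estimate. One may therefore assume that
$\vphi_L$ and $\psi$ are locally of the form
$\sum d_j\log|z_j|^2+(\text{smooth})$. For $\psi$ the $d_j$ are
non-negative, since $\psi<0$. Thus $\Phi$ and $\psi$ are as in Theorem
\ref{thm:L2}, with $t_0:=\inf|\psi|$.

Put $x:=\log(\ell t_0)$. Assumption (2) gives $x>1$ and
$\delta\ge\frac1{t_0}\cdot\frac{x+1}{x-1}$. For
$c(t):=1/(t(\log\ell t)^2)$ it follows that
\[
  \frac{c(t_0)}\delta+\int_{t_0}^\infty c
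  \le\frac{x-1}{(x+1)x^2}+\frac1x<1 .
\]
So Theorem \ref{thm:L2} applies with $C=1$. Finally, $F$ lies in
$\I(\vphi_L+m_0\psi)$ because $f_\gamma$ and $F-f_\gamma$ do.
\end{proof}

\section{The plt extension}\label{sec:plt}

\subsection{Setup for the plt extension}\label{sec:plt-setup}

Let $(X,S+B)$, $L$, $D$ and $\mu$ be as in Theorem \ref{thm:plt}, and
let $u\in H^0(S,\mu L|_S)$. Condition \eqref{eq:Xi} and the hypothesis
on $\mathbf B_-(L)$ are not used before Section \ref{sec:final}. Fix a
smooth very ample divisor $H=\divi(s)$ having no common component with
$D$. Fix also the following data.
\begin{itemize}
\item A smooth metric on $H$ with K\"ahler curvature form $\omega$ and
$|s|\le1$.
\item A smooth volume form $d\mathrm{vol}$ of total mass $1$, which
defines a metric on $K_X$, and smooth metrics on $S$ and $B$ with
$|s_S|^2\le1/e$ and $|s_B|\le1$. They induce a smooth potential
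$\vphi^{\mathrm{sm}}$ on $L$, with curvature
$\Theta:=dd^c\vphi^{\mathrm{sm}}$. Put
\[
  d\nu:=|s_S|^{-2}|s_B|^{-2}\dvol\ \ge\ d\mathrm{vol}.
\]
\item A function $\rho\le0$ with $\Theta+dd^c\rho=[D]$. Locally it
differs from $\phi_D$ by a smooth function.
\end{itemize}
Pointwise norms of sections are taken in these smooth metrics. Rescale
$u$ so that $|u|\le1$.

For a positive multiple $p$ of $\mu$, let
\[
  \E_p:=\left\{\begin{array}{c}
  \text{meromorphic sections $U$ of $pL$ with at most a simple pole}\\
  \text{along $H$ and no other pole, such that }U|_S=u^{p/\mu}
  \end{array}\right\}.
\]
Multiplication by $s$ identifies $\E_p$ with a possibly empty affine
subspace of the finite-dimensional space $H^0(X,pL+H)$. Call $m\in\N$
\emph{admissible} if $\mu\mid m$ and $mD$ is integral; then $e^{m\rho}$
is smooth. For admissible $m$ and $U\in\E_m$, set
\[
  \vphi_U:=\frac1m\log\bigl(|U|^2+e^{m\rho}\bigr).
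\]
Then $\vphi_U\ge\rho$ on $X$ and $e^{\vphi_U}\ge|u|^{2/\mu}$ on $S$.

\subsection{The main technical lemma}

The next lemma is applied twice, first with $p=m$ and then with $p=\mu$.

\begin{lemma}\label{lem:main}
There is a constant $C_0$ with the following property. For every
admissible $m$, every $U\in\E_m$ and every positive multiple $p\le m$ of
$\mu$, there is $W\in\E_p$ such that
\begin{equation}\label{eq:main}
  \int_X|W|^2e^{-(p-\frac12)\vphi_U+\frac12\rho}\dvol\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the weights.} Choose an integer $N\ge1$ with
$m\Theta+N\omega\ge0$. For $0<r\le1$ put
\[
  \vphi_r:=\frac1m\log\bigl(|U|^2+e^{m\rho}+r|s|^{-2N}\bigr),\qquad
  \psi:=\rho-\vphi_r-1\le-1 .
\]
The function
\[
  m\vphi_r+N\log|s|^2=\log\bigl(|Us^N|^2+e^{m\rho}|s|^{2N}+r\bigr)
\]
is smooth on $X$. It is $(m\Theta+N\omega)$-psh, because the logarithm
of each of the three summands is. Hence
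$\Theta+dd^c\vphi_r\ge-\frac Nm[H]$, and $e^{-\vphi_r}$ is continuous on
$X$. Also $\psi\colon X\to[-\infty,-1]$ is continuous, and smooth where
it is finite.

Write $pL+NH=K_X+M$, and give $M=(p-1)L+S+B+NH$ the potential
\[
  \Phi:=(p-1)(\vphi^{\mathrm{sm}}+\vphi_r)+\phi_S+\phi_B+N\phi_H .
\]
It is psh since $p-1\le m$. Up to a fixed normalising constant, which is
ignored, every section $W$ of $pL$ satisfies
\[
  |Ws^N|^2e^{-\Phi}=|W|^2e^{-(p-1)\vphi_r}\,d\nu .
\]
Outside $Z:=\supp(D+B+H)$ the potential $\Phi$ is smooth. Since $p\ge2$,
one has there
\[
  dd^c(\Phi+\beta\psi)=(p-1-\beta)(\Theta+dd^c\vphi_r)\ge0
  \qquad(0\le\beta\le1).
\]

\emph{Step 2: the $1$-lc-norm.} Choose local holomorphic extensions
$u_\gamma$ of $u^{p/\mu}$ on an open cover of $X$, and put
$\wt u:=\sum\chi_\gamma u_\gamma$. The differences of the $u_\gamma$
vanish on $S$, the function $e^{-\vphi_r}$ is bounded, and $|s_B|^{-2}$
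is integrable. So the sections $u_\gamma s^N$ define a section $f$ as in
Section \ref{sec:setup}, with $\wt f=\wt us^N$.

The function $G:=|\wt u|^2e^{-(p-1)\vphi_r}$ is continuous on $X$, and
on $S$ it satisfies $G\le|u|^{2/\mu}\le1$. Let $t_S:=-\log|s_S|^2\ge1$,
and let $d>0$ be the least coefficient in $D$ of a component of $S$. As
$\vphi_r$ is bounded below, $|\psi|-d\,t_S$ is bounded below. Hence
$G\le2$ and $|\psi|\ge\frac d2t_S$ on some neighbourhood of $S$. The
complement of this neighbourhood has finite $\nu$-measure, so it
contributes nothing to $\|f\|^2$. Therefore
\[
  \|f\|^2\le C_1:=\frac4d\,\limsup_{\eps\to0^+}\;
  \eps\int_X\frac{d\nu}{t_S^{1+\eps}} .
\]
The number $C_1$ is independent of $m$, $p$, $U$, $N$ and $r$. It is
finite because the pair is log-smooth and plt. Indeed, near a point of
$S$ one has $S=\{z_1=0\}$ and $B=\sum_{j\ge2}b_j\{z_j=0\}$ with $b_j<1$,
and the integral of $\eps|z_1|^{-2}\bigl|\log|z_1|^2\bigr|^{-1-\eps}$
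over the disc $\{|z_1|<1/e\}$ is at most $\pi$.

\emph{Step 3: extension.} Apply Theorem \ref{thm:L2} with
$t_0=\delta=1$, $c(t)=e^{(1-t)/2}$ and $C=4$. It gives
$W_rs^N\in H^0(X,pL+NH)$ with
\[
  \int_X|W_r|^2e^{-(p-\frac12)\vphi_r+\frac12\rho}\,d\nu\le C_0:=4C_1 .
\]
Since $W_r-u_\gamma$ is locally $L^2$ for $\nu$ away from $H$, one has
$W_r|_S=u^{p/\mu}$.

As $r\to0^+$, the functions $\vphi_r$ decrease to $\vphi_U$. The
sections $W_rs^N$ are therefore bounded in the finite-dimensional space
$H^0(X,pL+NH)$. Let $Ws^N$ be a limit point. Then $W|_S=u^{p/\mu}$, and
\eqref{eq:main} holds by Fatou's lemma.

Finally, $|s|^2e^{m\vphi_U}$ is bounded and $p\le m$, so
$e^{-(p-\frac12)\vphi_U}$ is at least a positive multiple of $|s|^2$.
The function $\rho$ is locally bounded outside $\supp D$. By
\eqref{eq:main}, $Ws$ is thus $L^2$ near a general point of each
component of $H$. So $W$ has at most a simple pole, that is, $W\in\E_p$.
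\end{proof}

\subsection{An upper bound for $\vphi_U$ and the removal of the pole}

\begin{prop}\label{prop:bound}
There is a constant $C_2$ such that, for every admissible $m$ with
$\E_m\neq\emptyset$, some $U\in\E_m$ satisfies
$e^{\vphi_U}\le C_2|s|^{-2/m}$ on $X$.
\end{prop}

\begin{proof}
Consider on $\E_m$ the functional
\begin{equation}\label{eq:I}
  I(U):=\int_Xe^{\frac12(\vphi_U+\rho)}\dvol
  =\int_X\bigl(|U|^2+e^{m\rho}\bigr)^{\frac1{2m}}e^{\frac12\rho}\dvol .
\end{equation}
It is finite and continuous, as $|s|^{-1/m}$ is integrable. It tends to
$\infty$ with $U$, since it dominates the homogeneous function
$\int_X|U|^{1/m}e^{\rho/2}\dvol$. Let $U$ be a minimiser, and let
$W\in\E_m$ be given by Lemma \ref{lem:main} with $p=m$. The concavity of
$x\mapsto(x+e^{m\rho})^{1/(2m)}$ yields
\[
  0\le I(W)-I(U)\le\frac1{2m}\int_X\bigl(|W|^2-|U|^2\bigr)
  e^{-(m-\frac12)\vphi_U+\frac12\rho}\dvol ,
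\]
where the term with $|U|^2$ is finite because it is bounded by $I(U)$.
So \eqref{eq:main}, with $p=m$, also holds for $U$ in place of $W$.
Since $\vphi_U\ge\rho$, it follows that
\[
  I(U)=\int_X\bigl(|U|^2+e^{m\rho}\bigr)
  e^{-(m-\frac12)\vphi_U+\frac12\rho}\dvol
  \le C_0+\int_Xe^{\rho}\dvol\le C_0+1 .
\]

The function
\[
  \chi:=\vphi_U+\frac1m\log|s|^2
  =\frac1m\log\bigl(|Us|^2+e^{m\rho}|s|^2\bigr)
\]
is $(\Theta+\frac1m\omega)$-psh, hence $(\Theta+\omega)$-psh. By the
sub-mean value inequality, $\sup_X\chi\le\int_X\chi\dvol+C'$ with $C'$
depending only on $\Theta+\omega$ and $d\mathrm{vol}$. As
$\chi\le\vphi_U$, Jensen's inequality gives
\[
  \int_X(\chi+\rho)\dvol\le2\log I(U)\le2\log(C_0+1).
\]
Since $\rho$ is integrable, $\sup_X\chi$ is bounded independently of
$m$.
\end{proof}

\begin{prop}\label{prop:pole}
If $\E_m\ne\emptyset$ for infinitely many admissible $m$, then $u$
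extends to a holomorphic section of $\mu L$ on $X$.
\end{prop}

\begin{proof}
For each such $m$, apply Lemma \ref{lem:main} with $p=\mu$ to the
section $U$ of Proposition \ref{prop:bound}. This gives $W_m\in\E_\mu$
with
\[
  \int_X|W_m|^2\,|s|^{2\mu/m}\,e^{\frac12\rho}\dvol
  \le C_0\,C_2^{\mu-\frac12}.
\]
Since $|s|^{2\mu/m}\ge|s|^2$, the $W_m$ are bounded in the
finite-dimensional affine space $\E_\mu$. A subsequence converges to
some $W\in\E_\mu$, and Fatou's lemma gives
\[
  \int_X|W|^2e^{\frac12\rho}\dvol<\infty .
\]
Thus $W$ is $L^2$ near a general point of each component of $H$, and so
it has no pole.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:final}

It remains to see that the spaces $\E_m$ are non-empty. This follows
from the next result, a special case of \cite[Thm.~6.3]{HM} (see also
\cite[Thm.~7.1]{La}).

\begin{thm}[Hacon--McKernan]\label{thm:HM}
Let $(X,\Delta=T+A+B')$ be a projective log-smooth plt pair, where
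$T=\lfloor\Delta\rfloor$ is irreducible, $B'\ge0$, and $A$ is a positive
rational multiple of a very general member of a very ample linear
system. Put $\Omega:=(\Delta-T)|_T$. Assume that $(T,\Omega+A|_T)$ is
canonical and that $T\not\subset\mathbf B(K_X+\Delta)$. If $m\Delta$ and
$m\Gamma$ are integral, where $m\in\N$ and $\Gamma$ is a $\Q$-divisor on
$T$ with
\[
  \Omega\wedge\Fix_T(K_X+\Delta)\le\Gamma\le\Omega ,
\]
then every divisor in $|m(K_T+\Omega-\Gamma)|+m\Gamma$ is the
restriction of a divisor in $|m(K_X+\Delta)|$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:plt}]
The divisors $\mu\wt B$ and $\mu\wt E$ are integral, and $\wt E$ is
exceptional. So $U\mapsto\pi^*U\cdot s_{\mu\wt E}$ identifies
$H^0(X,\mu L)$ with $H^0(\wt X,\mu\wt L)$. The hypotheses pass to
$(\wt X,\wt S+\wt B)$, with $\pi^*D+\wt E$ in place of $D$ and
$\pi^*u\cdot s_{\mu\wt E}|_{\wt S}$ in place of $u$. One may therefore
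assume that the components of $B$ are disjoint and that
$\divi u\ge\mu\Xi$, where $\Xi=N_\sigma(\|L\|_S)\wedge B|_S$.

Choose $H$ as in Section \ref{sec:plt-setup}, so positive that $H-(S-T)$
is ample for every component $T$ of $S$. Let $m$ be admissible and
large. Fix a component $T$ with $u|_T\not\equiv0$, and put $S':=S-T$,
which is disjoint from $T$. For a very general $H'\in|H|$, set
\[
  A:=\tfrac1mH',\qquad
  \Delta:=T+A+B+\bigl(1-\tfrac1m\bigr)S',\qquad
  \Gamma:=B|_T\wedge\tfrac1\mu\divi(u|_T).
\]
Then $(X,\Delta)$ is log-smooth and plt, $m\Delta$ and $m\Gamma$ are
integral, and $\Omega=(A+B)|_T$. The pair $(T,(2A+B)|_T)$ is canonical
for large $m$, since the components of $B$ are disjoint and have
coefficients less than $1$ \cite[Cor.~2.31]{KM}. Moreover
\[
  m(K_X+\Delta)\sim mL+H-S',
\]
so $K_X+\Delta$ is the sum of $L$ and an ample $\Q$-divisor. Hence
$T\not\subset\mathbf B(K_X+\Delta)$ and
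$\Fix_T(K_X+\Delta)\le N_\sigma(\|L\|_T)$. The divisor
$\Fix_T(K_X+\Delta)$ does not depend on $H'$, so it has no component in
common with $H'|_T$. Consequently
\[
  \Omega\wedge\Fix_T(K_X+\Delta)\le\Xi|_T\le\Gamma\le\Omega .
\]

The divisor of $(u^{m/\mu}s)|_T$ dominates $m\Gamma$. By Theorem
\ref{thm:HM}, there is a section of $mL+H$ that vanishes on $S'$ and
restricts to $u^{m/\mu}s$ on $T$. Summing these sections over $T$ and
dividing by $s$ gives an element of $\E_m$. Proposition \ref{prop:pole}
now shows that $u$ extends.

Return to the original pair and suppose that $L$ is nef. Then $\pi^*L$
plus any ample $\Q$-divisor is ample, so
$N_\sigma(\|\wt L\|_{\wt S})\le\wt E|_{\wt S}$. By the normal crossing
condition, $\wt E|_{\wt S}$ and $\wt B|_{\wt S}$ have no common
component. Hence $\Xi=0$, and \eqref{eq:Xi} holds for every $u$.
\end{proof}

\begin{remark}\label{rem:pi}
In \cite{CC}, condition \eqref{eq:Xi} is imposed germ by germ, and $\pi$
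may depend on the germ. This makes no difference. The condition is a
constraint only along the components $P$ of $\wt B|_{\wt S}$, none of
which occurs in $\wt E|_{\wt S}$. Since $(\wt S,\wt B|_{\wt S})$ is
canonical, these $P$ are exactly the divisors over $S$ of negative
discrepancy for $(S,B|_S)$, whichever $\pi$ is used. Their coefficients
in $\wt B|_{\wt S}$ are the negatives of these discrepancies.

If $A$ is ample on $X$, then $\pi^*A$ is nef and is the sum of an ample
$\Q$-divisor and an effective exceptional one. So $\pi^*A$ can serve as
$A_0$ in the definition of $N_\sigma(\|\wt L\|_{\wt S})$. The effective
$\Q$-divisors $\Q$-linearly equivalent to $\wt L+\eps\pi^*A$ are the
divisors $\pi^*G'+\wt E$ with $0\le G'\sim_\Q L+\eps A$. The coefficient
of $\Xi$ along $P$ therefore depends only on the valuation defined by
$P$.
\end{remark}

\end{document}
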